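\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{demo}{\noindent{\bf Proof:}}{\hfill$\square$\par\medskip}

\title{A short proof that finite blocking\\ implies pure periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A translation surface has the finite blocking property when any two
of its points can be hidden from each other by finitely many other points.
Monteil proved that such a surface is purely periodic: a directional flow that
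has one closed orbit is periodic. We give a shorter proof. It rests on the
observation that a given point cuts the geodesics from a generic point to the
singularities in at most two ratios, because these ratios are eigenvalues of a
single $2\times2$ matrix.
\end{abstract}

\section*{Introduction}

A {\em translation surface} $\cS$ is a compact connected surface with an atlas,
defined outside a finite set $\Sigma$ of cone points, whose changes of charts
are translations. The points of $\Sigma$ are the {\em singularities} (the angle
$2\pi$ is allowed), and the other points are {\em regular}. A {\em geodesic} is
a straight path. It may start or end at a singularity, but may not cross one.
Two properties of geodesics are compared here.

\begin{enumerate}
\item The first is {\em dynamical} and concerns the flow $\phi_\theta$ in a
fixed direction $\theta$. We call $\cS$ {\em purely periodic} if, whenever
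$\phi_\theta$ has a non-singular periodic orbit, some $T>0$ satisfies
$\phi_\theta^T=Id_\cS$ almost everywhere.

\item The second is about {\em illumination}. A pair $(O,A)\in\cS\times\cS$ is
{\em finitely blocked} if some finite subset of $\cS\setminus\{O,A\}$, called a
{\em blocking set}, meets all the geodesics from $O$ to $A$. When this holds
for all pairs, $\cS$ has the {\em finite blocking property}.
\end{enumerate}

Our purpose is to give a simple proof of the main theorem of Monteil's paper
\cite{Mo2}:

\medskip
{\bf Theorem \ref{th-main}.} {\em Every translation surface that has the finite
blocking property is purely periodic.}
\medskip

Monteil starts from a cylinder with a boundary saddle connection that borders
no cylinder on its other side. By a case analysis, he finds a sequence of
thinner and thinner embedded rectangles with a common point. For each rectangle
he builds a large family of geodesics, and he shows by an arithmetic estimate
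that the proportion of them blocked by any one point tends to zero. A lemma
from \cite{Mo1} then compares the widths of adjacent cylinders. We know of no
other elementary proof. Leli\`evre, Monteil and Weiss \cite{LMW} later showed
that $\cS$ is even a torus branched covering, but they use
Theorem~\ref{th-main} as an input, together with the work of Eskin, Mirzakhani
and Mohammadi \cite{EM,EMM}. The stronger results of Apisa and Wright \cite{AW}
also depend on \cite{EM,EMM}.

We keep Monteil's idea of following geodesics that wind in a cylinder before
leaving it, but we let them start at a {\em generic} point $O$. They can then be
blocked only at finitely many fractions of their length (Lemma~\ref{lem-ratio}).
A geodesic that hits a singularity just above the cylinder must therefore be
blocked inside the cylinder, and this leaves finitely many possible heights for
the singularity. So the light from $O$ fills a whole strip above the cylinder,
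and this strip closes up. No embedded rectangle has to be constructed, and
there is no counting or estimate.

Section~\ref{sec-background} contains Lemma~\ref{lem-ratio}, which we have not
seen in the literature, and a short proof of the lemma from \cite{Mo1}. The
theorem is proved in Section~\ref{sec-main}, and Section~\ref{sec-appli} records
a by-product. As in \cite{Mo2,LMW}, the points $O$ and $A$ in the definition
above may be singular. Some authors consider regular points only \cite{Wo}, and
the Appendix adapts the proof to that convention.

\section{Background}\label{sec-background}

\subsection{Geodesics and cylinders}

If $\Sigma$ is empty, then $\cS$ is a flat torus and the theorem is clear. We
assume from now on that $\Sigma\neq\emptyset$. Rotating or rescaling $\cS$
affects neither of our two properties.

The {\em holonomy} of a path is its total displacement in the charts, a vector
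of $\R^2$. We call its second coordinate the {\em rise} of the path. Geodesics
between two points are parametrized by $[0,1]$ at constant speed. A {\em saddle
connection} is a geodesic with both ends in $\Sigma$.

Recall that the periodic orbits in a given direction fill finitely many disjoint
open {\em cylinders}. Each is isometric to some $\R/w\Z\times(0,h)$, where $w$
is its {\em width} and $h$ its {\em height}, and each of its two {\em sides} is
a finite union of saddle connections.

A {\em local translation} is a map from an open subset of $\R^2$ to
$\cS\setminus\Sigma$ that is locally a translation in the charts. Two local
translations on a connected open set are equal as soon as they agree at one
point.

\subsection{Generic points}

Let $K\subset\R$ be the field generated by the coordinates of the holonomies of
all paths with both ends in $\Sigma$. It is countable, since
$H_1(\cS,\Sigma;\Z)$ is. All the paths from a given point $O$ to $\Sigma$ have
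the same holonomy $(x_1,x_2)$ modulo $K^2$. We say that $O$ is {\em generic} if
$x_1$ and $x_2$ are algebraically independent over $K$. In a chart, the
non-generic points lie on countably many algebraic curves, so almost every point
is generic.

We need one fact from algebra \cite[Chapter VIII, Section 5]{La}. If $x_1,x_2$
are algebraically independent over $K$, there are additive maps
$\partial_1,\partial_2:\R\to\R$ that vanish on $K$ and satisfy
\[
\partial_j(ab)=a\,\partial_jb+b\,\partial_ja,
\qquad \partial_jx_i=\delta_{ij}.
\]
(Complete $x_1,x_2$ to a transcendence basis of $\R$ over $K$, take the formal
partial derivatives, and extend them to algebraic elements by implicit
differentiation.)

\subsection{Necessary conditions}

\begin{lem}\label{lem-ratio}
Let $O$ be a generic point and let $B$ be any point of $\cS$. There are at most
two numbers $t$ such that $g(t)=B$ for some geodesic $g$ from $O$ to $\Sigma$.
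\end{lem}

\begin{demo}
Take $\partial_1,\partial_2$ as above and, for $v\in\R^2$, let $Dv$ be the
$2\times2$ matrix $(\partial_jv_i)_{i,j}$. Since $D$ is additive and vanishes on
$K^2$, it takes a single value on the holonomies of all paths from a given point
to $\Sigma$. For the point $O$ this value is the identity matrix $I$. For the
point $B$, call it $M$.

Let $g$ be a geodesic from $O$ to $\Sigma$ with holonomy $v$ and with $g(t)=B$.
Its part after time $t$ goes from $B$ to $\Sigma$ and has holonomy $sv$, where
$s=1-t$. Hence
\[
M=D(sv)=sI+(v_i\,\partial_js)_{i,j}.
\]
The last matrix has rank at most one, so $s$ is an eigenvalue of $M$.
\end{demo}

One can think of $M$ as the derivative of the position of $B$ with respect to
that of $O$. It is close in spirit to the slope of a pair of marked points in
\cite{AW}.

The next lemma is \cite[Lemma 1]{Mo1}. We use Monteil's geodesics and only
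shorten the end of his argument.

\begin{lem}\label{lem-two}
Suppose that $\cS$ has the finite blocking property, and that a saddle
connection $\gamma$ lies on the upper side of a horizontal cylinder $\cC_1$ and
on the lower side of a horizontal cylinder $\cC_2$. Then their widths $w_1$ and
$w_2$ are commensurable.
\end{lem}

\begin{demo}
Suppose that $w_1/w_2$ is irrational. In particular $\cC_1$ and $\cC_2$ are
disjoint. Unroll them in the plane, below and above a copy $(-r,r)\times\{0\}$
of $\gamma$. Take $h>0$ smaller than both heights, and let $O\in\cC_1$ and
$A\in\cC_2$ be the points represented by $(0,-h)$ and $(0,h)$. Since
$w_1\Z+w_2\Z$ is dense in $\R$, infinitely many $(p,q)\in\Z^2$ lie in the band
\[
|qw_2-pw_1|<2r .
\]
For each of them, the segment from $(-pw_1,-h)$ to $(qw_2,h)$ has its midpoint
on $\gamma$, so it represents a geodesic $g_{p,q}$ from $O$ to $A$.

Some point $B\neq O,A$ lies on $g_{p,q}$ for infinitely many $(p,q)$. The two
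cylinders play symmetric roles, so we may assume that $B\in\cC_1\cup\gamma$.
Each $g_{p,q}$ reaches the level of $B$ exactly once, at a time $t>0$ that does
not depend on $(p,q)$, and its abscissa is then $t(pw_1+qw_2)$ modulo $w_1$.
Hence the pairs $(p,q)$ blocked by $B$ lie in one coset of the group
\[
\{(m,n)\in\Z^2 : t(mw_1+nw_2)\in w_1\Z\}.
\]
This group is cyclic, since $(m,n)\mapsto t(mw_1+nw_2)$ embeds it in $w_1\Z$.
So these pairs lie on a line of rational direction. The band has irrational
slope, so it meets this line in a bounded set, which is a contradiction.
\end{demo}

\section{Main result}\label{sec-main}

\begin{prop}\label{prop-next}
Suppose that $\cS$ has the finite blocking property. A saddle connection
$\gamma$ that lies on the upper side of a horizontal cylinder $\cC$ also lies on
the lower side of a horizontal cylinder.
\end{prop}

\begin{demo}
Rescale $\cS$ so that $\cC$ has width $1$, and let $\ell$ be the length of
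$\gamma$. Choose a generic point $O\in\cC$, and let $d>0$ be its depth below the
upper side of $\cC$.

\begin{description}

\item[Step 1] {\em There is $\eps>0$ such that no geodesic from $O$ to $\Sigma$
has its rise in $(d,d+\eps)$.}

Choose a blocking set for each pair $(O,\sigma)$ with $\sigma\in\Sigma$, and
apply Lemma~\ref{lem-ratio} to each blocking point. We obtain a finite set
$\cF\subset(0,1)\times\cS$ such that every geodesic $g$ from $O$ to $\Sigma$
satisfies $g(t)=B$ for some $(t,B)\in\cF$. Let $c\in(0,1)$ be larger than all
these times $t$.

Suppose that the rise $H$ of $g$ belongs to $(d,d/c)$. Then $0<tH<d$, so $g$ has
not yet left $\cC$ at time $t$, and $tH$ is the difference between the levels of
$B$ and $O$ in $\cC$. Thus $(t,B)$ determines $H$. Only finitely many rises
therefore occur in $(d,d/c)$, and every small enough $\eps$ is suitable. We fix
one with $\eps\leq\ell d$.

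\item[Step 2] {\em The light from $O$ fills an infinite strip above $\gamma$.}

Unroll $\cC$ in the plane so that the interior of $\gamma$ becomes
$W=(0,\ell)\times\{0\}$. The point $O$ is represented by points $O_k=(a+k,-d)$,
$k\in\Z$. Let $\Delta_k$ be the open triangle bounded by the line $y=\eps$ and
the two rays from $O_k$ through the ends of $W$.

For $z\in\Delta_k$, travel straight from $O$ by the vector $z-O_k$. We meet no
singularity: we are in $\cC$ while the rise is less than $d$, we are in the
interior of $\gamma$ when it equals $d$, and Step~1 applies afterwards. Let
$j_k(z)$ be the point reached. Then $j_k$ is a local translation on $\Delta_k$.

The maps $j_k$ all agree on $W$, hence on the convex sets
$\Delta_k\cap\Delta_m$, which contain $W$. So they define one local translation
$j$ on $\bigcup_k\Delta_k$. At an ordinate $y\in(0,\eps)$, the section of
$\Delta_k$ is an interval longer than $\ell$, and it moves by $y/d<\ell$ when
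$k$ increases by $1$. Hence the domain of $j$ contains the strip
$\R\times(0,\eps)$.

\item[Step 3] {\em The strip closes up.}

This step is classical. As $\cS$ has finite area, $j$ identifies two points of
the strip. Write their difference as $u=(w,\delta)\neq0$, with
$0\leq\delta<\eps$. The local translations $z\mapsto j(z)$ and $z\mapsto j(z+u)$
agree at one point of $\R\times(0,\eps-\delta)$, hence on all of it.

If $\delta>0$, they also agree on $W$ by continuity. Then
$j(\R\times\{\delta\})$ is a horizontal orbit that never meets $\Sigma$ and yet
runs along the saddle connection $\gamma$, which is absurd. So $\delta=0$, and
the image of the strip consists of periodic orbits. Being connected, it lies in
a single cylinder, which has $\gamma$ on its lower side.

\end{description}
\end{demo}

\begin{thm}[Monteil]\label{th-main}
Every translation surface that has the finite blocking property is purely
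periodic.
\end{thm}

\begin{demo}
Consider a periodic orbit of $\phi_\theta$, which we may take to be horizontal.
Let $\cC_1,\dots,\cC_n$ be the horizontal cylinders whose widths are
commensurable with its length, and let $\cU$ be the union of their closures. The
set $\cU\setminus\Sigma$ is nonempty and closed in $\cS\setminus\Sigma$.

Let $\gamma$ be a saddle connection on a side of some $\cC_i$. By
Proposition~\ref{prop-next}, applied to $\cS$ or to $\cS$ rotated by $\pi$,
there is a cylinder immediately above $\gamma$ and a cylinder immediately below
it. By Lemma~\ref{lem-two}, both are among $\cC_1,\dots,\cC_n$. So
$\cU\setminus\Sigma$ is also open. Since $\cS\setminus\Sigma$ is connected,
$\cU=\cS$. If $T>0$ is a common multiple of the widths of the $\cC_i$, then
$\phi_\theta^T$ is the identity outside finitely many saddle connections.
\end{demo}

\section{An application}\label{sec-appli}

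The surface $\cS$ is {\em completely periodic} if, in every direction with a
periodic orbit, the closures of the cylinders cover $\cS$. Our argument gives
this property under a weaker blocking hypothesis. The statement can also be
deduced from \cite{AW}.

\begin{thm}
If $(O,\sigma)$ is finitely blocked for almost every $O\in\cS$ and every
$\sigma\in\Sigma$, then $\cS$ is completely periodic.
\end{thm}

\begin{demo}
The proof of Proposition~\ref{prop-next} uses blocking only between one generic
point of $\cC$ and the singularities, so its conclusion still holds. Now repeat
the connectedness argument of Theorem~\ref{th-main} with all the horizontal
cylinders.
\end{demo}

\section*{Conclusion}

Finite blocking characterizes torus branched coverings \cite{LMW}. Monteil
\cite{Mo3} gave an elementary proof of this when the periodic orbits generate
the homology of $\cS$, but the proofs that we know in the general case rely on
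\cite{EM,EMM}. Since Lemma~\ref{lem-ratio} involves no cylinder, it suggests a
question:
\begin{center}
Does Lemma~\ref{lem-ratio} lead to an elementary proof of this characterization?
\end{center}

\section{Appendix}

\begin{prop}
Theorem~\ref{th-main} remains true if only the pairs of distinct regular points
are assumed to be finitely blocked.
\end{prop}

\begin{demo}
Singular endpoints were used only in Step~1 of Proposition~\ref{prop-next}.
Choose a rational $r>0$ such that every horizontal saddle connection is longer
than $2r$. Let $\Sigma'$ be the finite set of regular points joined to $\Sigma$
by a horizontal geodesic of length $r$. As $(\pm r,0)\in K^2$, we have
$O\notin\Sigma'$, and the proofs of Lemma~\ref{lem-ratio} and of Step~1 apply to
geodesics from $O$ to $\Sigma'$. Take the resulting $\eps$.

For Step~2, we must check that travelling from $O$ by $z-O_k$, with
$z\in\Delta_k$, never leads to a singularity. Otherwise, choose such a point
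$z\in\Delta_k$ with least ordinate $y\in(0,\eps)$. It exists because only
finitely many geodesics of bounded length join $O$ to $\Sigma$. The map $j_k$ is
defined below the ordinate $y$ and extends continuously to the section of
$\Delta_k$ at that ordinate. This section is longer than $2r$, so it contains a
point $z'=z\pm(r,0)$. The image of $[z,z']$ is a horizontal path that starts at
a singularity and is too short to contain a saddle connection. Hence
$j_k(z')\in\Sigma'$. So a geodesic from $O$ to $\Sigma'$ has rise $d+y$, against
the choice of $\eps$. The rest of the proof is unchanged.
\end{demo}

\end{document}
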